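\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\HH}{{\bf H}}
\newcommand{\db}{\bar\partial}
\newcommand{\cS}{{\cal S}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cV}{{\cal V}}
\newcommand{\tS}{\widetilde\Sigma}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\re}{Re}
\newcommand{\sect}[1]{\vskip1cm\noindent{\bf #1}\par\nobreak\medskip}
\newcommand{\claim}[2]{\par\smallskip\noindent{\bf #1} {\it #2}\par\smallskip}

\begin{document}

\begin{center}
\large
{\bf Weierstrass formulae, spectral curves and minima of the Willmore functional}

{\bf Local minima below $8\pi$ are absolute}
\end{center}
\begin{center}
Claude\\
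Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\bf Abstract}:
The Willmore functional $W$ is studied on tori in $\R^4$ with a prescribed conformal structure and a prescribed holomorphic square root of the normal bundle. It is shown that, for all such data, every local minimum with $W<8\pi$ is an absolute minimum.

If the infimum is less than $8\pi$, it is attained, and all minimizing tori have the same spectral curve. This curve has finite genus and is recognized by finitely many linear conditions on a meromorphic function of degree at most four.

The proof rests on two properties of the determinant of the Dirac operator which induces the torus: it is nonnegative at real multipliers, and $W/2\pi$ is its exponent of growth.

\sect{1. Introduction}

The Willmore functional of a closed surface with mean curvature vector $H$ is
\[
W=\int |H|^2\,d\mu . \tag{1.1}
\]
Konopelchenko and Taimanov (\cite{KT}) wrote it as the squared $L^2$--norm of the potential of a Dirac operator, and proposed to find its minima by the methods of soliton theory. This led to the spectral curve of a torus, which is preserved by the soliton flows and determines $W$ (see \cite{Tai,GS,BLPP,BPP}).

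The least value of $W$ on tori has since been shown by other methods to be $2\pi^2$, in $\R^3$ by Marques and Neves (\cite{MN}) and in any codimension by Ni and Wang (\cite{NW}). Much less is known when the conformal structure is prescribed. Smooth minima exist if the infimum is below $8\pi$ (\cite{KS}), and critical tori in $\R^4$ with topologically trivial normal bundle have spectral curves of finite genus (\cite{Bohle}). But minima have been identified only in special conformal classes (\cite{LY,MR}) or by perturbation from them (\cite{NS,HN}). Stability of a critical torus can often be checked (see, e.g., \cite{KL}). What has been missing is a way to pass from such local information to a comparison with distant tori.

We show that the spectral curve provides one. Let $T$ be a torus with a conformal structure and let $f:T\to\R^4$ be a conformal immersion with normal Euler number zero. The last condition holds if $W<8\pi$, since $f$ is then an embedding (\cite{LY}). The normal connection makes the normal bundle a holomorphic line bundle, and the spin structure of $\R^4$ selects a square root of it. This is a point $\xi(f)$ of the Jacobian of $T$; the precise definition is in section 2. For a torus in $\R^3$ it is the induced spin structure. We denote by $\cM(T,\xi)$ the set of all smooth conformal immersions with $\xi(f)=\xi$, with the $C^\infty$ topology.

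\claim{Theorem.}{Suppose that $\cM(T,\xi)$ contains a torus with $W<8\pi$. Then

1) $W$ attains its infimum on $\cM(T,\xi)$;

2) every local minimum of $W$ on $\cM(T,\xi)$ with $W<8\pi$ is an absolute minimum;

3) all absolute minima have the same spectral curve;

4) a torus with $W<8\pi$ is a minimum if and only if its spectral curve is of finite type and carries a certifying function in the sense of section 6.}

A certifying function is a meromorphic function of degree at most four which satisfies finitely many linear equations and inequalities.

The theorem applies in particular to tori with $W<8\pi$ which are local minima in $\R^4$ with only the conformal structure fixed, or with no constraint at all. If such a torus lies in $\R^3$, it has the least $W$ among all tori in $\R^3$ with the same conformal and spin structures. We do not determine which $\xi$ gives the least value, and we do not treat tori which are local minima only within $\R^3$.

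The reason for the theorem is a hidden convexity. The regularized determinant of the Dirac operator is nonnegative at real multipliers, vanishes to fourth order at the multiplier given by $\xi$, and grows with exponent $W/2\pi$. The first two properties, and any upper bound for the exponent, are preserved when functions are added. Lower bounds for $W$ are therefore given by quadrature formulae with positive weights, as in linear programming bounds (cf.\ \cite{CE}). We obtain such a formula from the residue theorem on the spectral curve of a local minimum.

The closest earlier work is that of Schmidt (\cite{Sch1}). He studies minima among real potentials by deforming their spectral curves, and relates Lagrange multipliers to meromorphic functions on these curves. Existence of minima with a fixed line bundle is also asserted in his preprint \cite{Sch2}. A function of degree at most four on the spectral curve of a critical torus appears in \cite{Bohle}, and the use of the Pl\"ucker inequality below $8\pi$ goes back to \cite{BLPP}. The comparison of two unrelated tori through the sign of the determinant is, as far as we know, new.

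In section 2 we recall the inducing of tori in $\R^4$. Existence of minima and their Euler--Lagrange equation are treated in section 3. Section 4 introduces the spectral curve and the determinant, and section 5 describes the singular points of the curve. The comparison inequality is proved in section 6 and illustrated on the Clifford torus in section 7. In sections 8 and 9 we show that $W$ can be decreased when there is no certifying function.

\sect{2. Inducing of tori in $\R^4$}

Let $T=\C/\Gamma$ have area $\pi$, and let $z=x+iy$. The characters of $T$ are $e^{\kappa\bar z-\bar\kappa z}$, $\kappa\in\Gamma$. For a periodic complex function $U$ we consider the system
\[
D\psi=0,\qquad D=\begin{pmatrix}\db&0\\0&\partial\end{pmatrix}+\cU,\qquad
\cU=\begin{pmatrix}0&-U\\ \bar U&0\end{pmatrix}. \tag{2.1}
\]
The operator $D$ commutes with $j\psi=(-\bar\psi_2,\bar\psi_1)$. We identify $\R^4=\HH$ with the matrices $\Psi=(\psi,j\psi)$, so that solutions form a right vector space over $\HH$.

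A Floquet function with multiplier $k=(a,b)$ is $e^{a\bar z+bz}$ times a periodic function. Multipliers form the surface
\[
X=\C^2/\{(\kappa,-\bar\kappa):\kappa\in\Gamma\}\cong(\C^*)^2 .
\]
Let $\cS_0(k)$ be the space of Floquet solutions with multiplier $k$. Its complex dimension is called the corank at $k$. The map $j$ covers the involution $\rho(a,b)=(\bar b,\bar a)$. Fixed points of $\rho$ in $X$ are called real; at them the corank is even.

We use the Weierstrass formulae in the quotient form of \cite{FLPP}. Put $p_*=(\xi,\bar\xi)$. If $\psi,\psi'\in\cS_0(p_*)$ and $\psi$ has no zeros, then
\[
f=\Psi^{-1}\Psi' \tag{2.2}
\]
is periodic. The equation for $\psi'$ is equivalent to the conformality condition
\[
f_y=nf_x,\qquad n=\Psi^{-1}{\bf i}\Psi,\qquad {\bf i}={\rm diag}(i,-i).
\]

Conversely, let $f$ be a conformal immersion with normal Euler number zero. Its Gauss map $n=f_yf_x^{-1}:T\to S^2$ has degree zero, so $n=\Psi_0^{-1}{\bf i}\Psi_0$ with $\Psi_0$ periodic. Put $\Psi={\rm diag}(e^h,e^{\bar h})\Psi_0$ and $\Omega=d\Psi\,\Psi^{-1}$. Then $\Psi$ solves a system (2.1) exactly when $\Omega_{11}$ has no $d\bar z$--part. This prescribes $\db h$, and there is a solution $h=\xi\bar z+\bar\xi z+(\mbox{periodic})$. The class of $\xi$ in $\C/\Gamma$ is by definition $\xi(f)$. It is the class of the holomorphic line bundle $\{q\in\HH:nq=q{\bf i}\}$, whose square is the suitably oriented normal bundle.

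We have $\Omega_{11}=\partial\log|\psi|^2\,dz$ and $\Omega_{12}=U\,d\bar z+Q\,dz$ for some function $Q$. The identity $d\Omega=\Omega\wedge\Omega$ gives
\[
\Delta\log|\psi|=2(|Q|^2-|U|^2). \tag{2.3}
\]
Further, $|H|^2d\mu=\frac14|n_y+nn_x|^2dx\,dy$ and $|\nabla n|^2=8(|U|^2+|Q|^2)$. Since $n$ has degree zero, (2.3) implies
\[
W=\frac14\int_T|\nabla n|^2=4\int_T|U|^2=4\pi c, \tag{2.4}
\]
where $c$ denotes the mean value of $|U|^2$.

We shall use the Pl\"ucker inequality (\cite{FLPP}; for systems with monodromy see the appendix of \cite{BLPP}). Let $U$ be smooth. Nonzero solutions vanish to finite order, and each further order of vanishing at a point is one quaternionic linear condition. Let $Y$ be an $m$--dimensional quaternionic space of solutions on $\C$ which is invariant under translations by $\Gamma$. Let $\nu_0<\dots<\nu_{m-1}$ be the orders of vanishing at $z$ of its nonzero elements. Then
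\[
\sum_{z\in T}\ \sum_{i=0}^{m-1}(\nu_i(z)-i)\le c. \tag{2.5}
\]

Suppose $c<2$ and the corank at $p_*$ is at least four. By (2.5), two $\HH$--independent elements of $\cS_0(p_*)$ have no common zero, and no nonzero element has a double zero. Hence the corank equals four, a generic element has no zeros, and (2.2) is an immersion. We have obtained the following.

\claim{(A)}{Every torus in $\cM(T,\xi)$ is induced by a smooth potential of corank at least four at $p_*$, and $W=4\pi c$. Every such potential with $c<2$ induces a torus in $\cM(T,\xi)$.}

\sect{3. Existence of minima and the Euler--Lagrange equation}

In this section $U\in L^2(T)$, and solutions are assumed to be locally in $L^q$ for some $q>2$. Let $\cG_0$ be the convolution with ${\rm diag}(1/\pi z,1/\pi\bar z)$. On a small disc $\cG_0\cU$ is a contraction of $L^q$, and $\psi+\cG_0\cU\psi$ is smooth. Hence solutions lie in $W^{1,p}$ for all $p<2$, and are locally $L^q$--limits of solutions with smooth potentials. By (2.3) and the compactness of subharmonic functions, every nonzero solution satisfies
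\[
\Delta\log|\psi|\ge-2|U|^2. \tag{3.1}
\]
Multiplication by $U$ is compact from $W^{1,p}$ to $L^p$ for $1<p<2$, so it does not change the index of $D$.

Take potentials $U_n\rightharpoonup U$ which minimize $c$ among $L^2$ potentials of corank at least four at $p_*$, and suppose the infimum is less than $2$. We may assume that $2|U_n|^2$ converges to a measure $\mu$ of mass less than $4\pi$. This measure has at most one atom $z_0$ of mass $\ge2\pi$.

Let $g\ge0$ be a Green function of $T$. By (3.1) the periodic part of each solution with multiplier $p_*$ obeys
\[
|\psi|\le{\rm const}\cdot\|\psi\|_{L^1}\exp(g*2|U_n|^2).
\]
By Jensen's inequality $e^{g*\nu}$ is bounded in $L^q$ as long as the mass of $\nu$ stays below, and away from, $4\pi/q$ (\cite{BM}). So solutions normalized in $L^1$ are bounded in $L^q(T)$ for some $q>1$, and locally in $L^q$ for some $q>2$ away from $z_0$. By the equation they subconverge in $L^1(T)$ and in $L^2_{loc}(T\setminus z_0)$. In the limit we get a four-dimensional space of solutions for $U$ on $T\setminus z_0$, bounded by multiples of $e^{g*\mu}$.

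Suppose that $z_0$ is present, and put $w=z-z_0$. The measure $\mu-2\pi\delta_{z_0}$ has mass less than $2\pi$, so $(w\psi_1,\bar w\psi_2)$ is in $L^q$ for some $q>2$. It therefore solves the system with potential $Uw/\bar w$ across $z_0$. Thus $D$, acting on functions with a simple pole at $z_0$, has index $2$ and a kernel of dimension at least $4$. Its transpose must have a nonzero solution $\varphi$, of the form $(w\varphi_1',\bar w\varphi_2')$ near $z_0$. Then (3.1) gives
\[
\Delta\log|\varphi|\ge-2|U|^2+2\pi\delta_{z_0},
\]
and $2\int|U|^2\ge2\pi$. This contradicts $2\int|U|^2\le\mu(T\setminus z_0)<2\pi$. So there is no such atom, and $U$ is a minimum among $L^2$ potentials.

Now let $U$ be either this minimum or the potential of a local minimum on $\cM(T,\xi)$. Fix $\HH$--independent $\psi,\psi'\in\cS_0(p_*)$, in the second case those of (2.2). The constraint may be degenerate at $U$. As in \cite{KS}, we deal with this by second variations.

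Replace $U$ by $U+V$, and $\cU$ by $\cU+\cV$. Let $M(V)$ be the Schur complement of the perturbed operator, a quaternionic linear map from the kernel of $D$ at $p_*$ to its cokernel, restricted to the span of $\psi,\psi'$. If $M(V)=0$, then $U+V$ has two solutions close to $\psi,\psi'$. Each real linear functional $\eta$ of $M$ has the expansion
\[
\eta(M(V))=\int\tr\,\cV(z)K(z,z)-\iint\tr\,\cV(z)\cG(z,w)\cV(w)K(w,z)+\dots \tag{3.2}
\]
Here $\cG$ is the reduced inverse of $D$, and
\[
K(w,z)=\Psi(w)\Phi(z)^t+\Psi'(w)\Phi'(z)^t,
\]
where $\Phi,\Phi'$ are the $\HH$--valued solutions of the transposed system, with multiplier $-p_*$, which represent $\eta$. The linear term in (3.2) equals $2\re\int\bar V K_{12}(z,z)$.

Suppose that $\eta\ne0$ and the linear term vanishes. We claim that the quadratic term has infinite negative index on smooth $V$. Choose a point $z_0$ at which all the solutions involved have a differential in the $L^q$ sense and satisfy their equations; almost every point will do (\cite{EG}, \S6.1). Test with $V((z-z_0)/\varepsilon)$, where $V\in C_c^\infty(\C)$.

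Locally $\cG-\cG_0$ is compact from $L^{4/3}$ to $L^4$. Its contribution is therefore $o(\varepsilon^3)$, and it is $o(\varepsilon^4)$ if $K(z_0,z_0)=0$. If $K_{11}(z_0,z_0)\ne0$, the quadratic term is
\[
\frac{2\varepsilon^3}{\pi}\re\Big(K_{11}(z_0,z_0)\iint\frac{V(z)\bar V(w)}{\bar z-\bar w}\Big)+o(\varepsilon^3).
\]
If $K$ vanishes almost everywhere on the diagonal, it is
\[
\frac{2\varepsilon^4}{\pi}\re\Big(\partial_wK_{11}(z_0,z_0)\iint V(z)\bar V(w)\frac{w-z}{\bar z-\bar w}\Big)+o(\varepsilon^4).
\]
The leading forms are Fourier multipliers with symbols $\re({\rm const}/\kappa)$ and $\re({\rm const}/\kappa^2)$. Such a symbol is negative on an open cone unless the constant is zero.

It remains to exclude that both $K$ and $\partial_wK_{11}$ vanish almost everywhere on the diagonal. In that case $\partial_wK_{12}=-\partial_zK_{12}=UK_{11}=0$ there, so the whole differential $d_wK$ vanishes there. This means that $\Phi^t+f\Phi'^t=0$ and $df\cdot\Phi'^t=0$, where $f=\Psi^{-1}\Psi'$. Hence $df=0$ almost everywhere. By (3.1), $\Delta\log|\psi|$ is a measure, so any given negative power of $|\psi|$ is locally integrable off a finite set. Off this set $f\in W^{1,1}_{loc}$, so $f$ is constant. This contradicts the independence of $\psi,\psi'$ and proves the claim.

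We now use Theorem 20.3 of \cite{AS}: a smooth map is locally open at a critical point of corank $l$ if, for every nonzero covector annihilating the image of its differential, the corresponding Hessian has negative index at least $l$ on the kernel of the differential. Apply it to $V\mapsto(\|U+V\|^2,M(V))$ on a sufficiently large finite-dimensional space of smooth $V$. This map is not open at a minimum. By the claim, some annihilating covector involves the first component. After rescaling $K$ we get
\[
K_{12}(z,z)=2U(z). \tag{3.3}
\]
The left side is a sum of products of solutions, so $U$ is smooth by elliptic regularity. Together with (A) this gives the following.

\claim{(B)}{If the infimum of $W$ on $\cM(T,\xi)$ is less than $8\pi$, it is attained. The potential of every local minimum satisfies (3.3).}

\sect{4. The spectral curve and the determinant}

From now on potentials are smooth. On periodic parts of Floquet functions $D$ acts as $D(k)=D+{\rm diag}(a,b)$. The spectral curve $\Sigma\subset X$ is the set of points of positive corank.

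Near a point $p$ of corank $d$, the Schur complement reduces $D(k)$ to a holomorphic $d\times d$ matrix $M(k)$ with $M(p)=0$. There is a holomorphic family of injections $P(k)$ with $\ker D(k)=P(k)\ker M(k)$. At a real point we choose the reduction to commute with $j$. Then $M$ is quaternionic on the real locus, and $\det M\ge0$ there. Points of corank at least two, in particular real points of $\Sigma$, are singular points of the curve $\det M=0$.

We need the behaviour of $\Sigma$ at infinity (cf.\ \cite{Sch1,BPP}). The function $r=|a+\bar b|$ is proper on $X$. The operators $\db+a$ and $\partial+b$ have eigenvalues $a+\kappa$ and $b-\bar\kappa$. Let $a'$ and $b'$ be the smallest ones. They belong to modes at distance $r+O(1)$ from each other.

Let $A$ and $B$ be the inverses of the two operators on the remaining modes, with eigenvalues $A_\kappa,B_\kappa$, and let $U_\nu$ be the Fourier coefficients of $U$. The squared Hilbert--Schmidt norms of $B\bar UA$ and $AUB$ equal
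\[
\sum_\nu|U_\nu|^2\sum_\kappa|A_{\kappa+\nu}B_\kappa|^2, \tag{4.1}
\]
which tends to zero as $r\to\infty$. Thus ${\rm diag}(A,B)\,\cU$ is bounded and its square tends to zero. Its values on the two omitted modes also tend to zero. So $D(k)$ can be reduced to these two modes, and
\[
M={\rm diag}(a',b')+o(1),\qquad P=\mbox{inclusion}+o(1)\ \mbox{ in }L^2. \tag{4.2}
\]

Fix a small $\delta>0$, and call the bidiscs $|a'|,|b'|\le\delta$ handles. For large $r$, outside the handles, $\Sigma$ consists of a sheet $a=\alpha(b)=o(1)$ and of its image under $\rho$. On the first sheet the periodic part $\psi^+$ of the solution, normalized so that $\psi_1^+$ has mean $1$, tends to $(1,0)$. The mean of the first equation shows that $\alpha$ is the mean of $-U(\partial+b)^{-1}\bar U\psi^+_1$. Hence
\[
\alpha(b)=-\frac cb+o\Big(\frac1{|b|}\Big). \tag{4.3}
\]
Since $X$ contains no compact curves, every component of $\Sigma$ contains one of the two sheets. In particular the equations $\det M=0$ are reduced, and singular points are isolated.

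We say that $\Sigma$ is of finite type if every handle with large $r$ contains a singular point. By (4.2) this point is unique in its handle and is a node. The handle is $\rho$--invariant, so the node is real and $M$ vanishes at it. By (4.2) and Cauchy's estimates, $\alpha$ and $\psi^+$ continue along one branch of the node, still with $\alpha=o(1)$ and $\psi^+=(1,0)+o(1)$. They are therefore holomorphic in $1/b$ at $b=\infty$. By elliptic regularity and Cauchy's formula, this holds for $\psi^+$ with values in $C^\infty(T)$. Thus the normalization of $\Sigma$ is compactified by two points $\infty_+$ and $\infty_-$, with local parameters $1/b$ and $1/a$. It may be disconnected.

Let us show that (3.3) implies finite type. If $D\chi=0$ and $D^t\varphi=0$, the form $\varphi_1\chi_1dz-\varphi_2\chi_2d\bar z$ is closed. For $\chi\in\cS_0(k)$, $k\ne p_*$, we may therefore define
\[
J\chi(z)=\int^zK(z,w)\,{\rm diag}(dw,-d\bar w)\,\chi(w),
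\]
taking the unique Floquet primitives. By (3.3),
\[
D(J\chi)=(-2U\chi_2,-2\bar U\chi_1)=-D(\chi_1,-\chi_2).
\]
So ${\rm diag}(1,-1)+J$ preserves $\cS_0(k)$. At smooth points of $\Sigma$ it acts by a holomorphic function $\lambda$. In Fourier series one sees that $\|J\|=O(1/r)$, because $|a+\kappa|+|b-\bar\kappa|\ge r$. Hence $\lambda$ tends to $1$ on the first sheet and to $-1$ on the second.

If $\Sigma$ were smooth in a distant handle, the form $\lambda\,db/F_a=-\lambda\,da/F_b$, where $F=\det M$, would be holomorphic there. But by (4.2) its integral over the two boundary circles is $4\pi i+o(1)$. Consequently,

\claim{(C)}{the spectral curve of a local minimum is of finite type.}

We turn to the determinant, for an arbitrary smooth $U$. Let $D_L(k)$ be the compression of $D(k)$ to the modes $\kappa$ in a disc of radius $L$, and let $D_L^0(k)$ be the same for $U=0$. Away from the lines $a\in\Gamma$ and $b\in\bar\Gamma$ put
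\[
Z_U(k)=\lim_{L\to\infty}L^{2c}\,\frac{\det D_L(k)}{\det D^0_L(k)} . \tag{4.4}
\]
The quotient equals $\det(1+\Theta_L)=\det_2(1+\Theta_L)\,e^{\tr\Theta_L}$, where $\Theta_L$ converges in the Hilbert--Schmidt norm to $\Theta=(\partial+b)^{-1}\bar U(\db+a)^{-1}U$. Moreover,
\[
\tr\Theta_L+2c\log L\ \to\ \sum_\nu|U_\nu|^2\,\tau(a+\nu,b),
\]
\[
\tau(a,b)=\lim_{L\to\infty}\Big(2\log L+\sum_{|\kappa|<L}\frac1{(a+\kappa)(b-\bar\kappa)}\Big).
\]
So the limit (4.4) exists. It does not depend on the centre of the disc, and therefore is a function on $X$. Factoring $\det D_L$ by the Schur complement of finitely many modes, we see that locally $Z_U$ is a nonvanishing holomorphic function times $\det M$, divided by the equations of the above lines.

At a real point the disc can be centred so that $D_L$ and $D_L^0$ commute with $j$. Their determinants are then nonnegative.

Now let $|a'|,|b'|\ge\delta$. The sum in $\tau$ differs by $O(1)$ from $1/\pi$ times the corresponding integral, which gives $\tau=2\log(2+r)+O(1)$. Also $\det_2(1+\Theta)\to1$ as $r\to\infty$, by the estimate (4.1). Hence $\log|Z_U|=2c\log r+O(1)$. We arrive at the basic fact.

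\claim{(D)}{For two smooth potentials $U$ and $U'$, the ratio $R=Z_{U'}/Z_U$ is a meromorphic function on $X$ with divisor $\Sigma'-\Sigma$. It is nonnegative on the real locus, and $|R|=O(r^{2(c'-c)})$ for $|a'|,|b'|\ge\delta$ and $r\to\infty$.}

\sect{5. Singular points for $W<8\pi$}

Let $c<2$, and let the corank at $p_*$ be four.

Take an invariant space $Y$ as in (2.5), of dimension $m\ge0$, and a point $z_0$ where its orders are $0,\dots,m-1$. Any solution $\chi$ can be made to vanish to order at least $m$ at $z_0$ by subtracting a unique element of $Y$. Let $\ell(\chi)\in\HH$ be the coefficient of order $m$ of the difference. Then
\[
\ell\ \mbox{ cannot vanish on an invariant space }Y'\supset Y\mbox{ with }\dim_\HH Y'/Y=2. \tag{5.1}
\]
Otherwise the two new orders would be at least $m+1$ and $m+2$, and (2.5) would give $c\ge2$.

Let $\cS_1(p)$ be the space of solutions $\chi_0+\bar z\chi_1+z\chi_2$, where the $\chi_i$ are Floquet functions with multiplier $p$. We apply (5.1) first to $Y=0$ and elements $\chi\in\cS_0(p)$, and then to $Y=\cS_0(p)\HH$ and elements $\chi\in\cS_1(p)$. In both cases $Y+\chi\HH$ is invariant.

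If $p\ne p_*$, then $\ell$ already vanishes on a nonzero element of $\cS_0(p_*)$. So $\ell$ is injective on $\cS_0(p)$, respectively on $\cS_1(p)/\cS_0(p)$, and both spaces have complex dimension at most $2$. If $p=p_*$, the kernel of $\ell$ on $\cS_1/\cS_0$ is at most a quaternionic line, so this space has complex dimension at most $4$.

Let the corank $d$ at $p$ be $2$ or $4$. We have shown that $\dim_\C\cS_1/\cS_0\le d$. This space is the kernel of the map $(M_a,M_b):\C^{2d}\to\C^d$ formed by the derivatives of $M$ at $p$. Hence the images of $M_a$ and $M_b$ span $\C^d$.

The transpose of $D$ is, up to sign, the operator with potential $\bar U$, and it has corank four at $-p_*$. The same argument applied to it shows that $M_a$ and $M_b$ have no common kernel.

Two $2\times2$ matrices over $\C$ or $\HH$ with these two properties are such that one of them, or their sum, is invertible. Indeed, if neither is invertible, they have rank one, different images and different kernels. It follows that $\det M$ vanishes to order exactly $2$ at points of corank two. Using real coordinates and quaternionic matrices, we see that it vanishes to order exactly $4$ at $p_*$.

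Next, at $p_*$ the derivative of $M$ along a nonzero real vector $(v,\bar v)$ is not zero. If it were, every $\psi\in\cS_0(p_*)$ would give a solution $\chi=(v\bar z+\bar vz)\psi+\chi_0$. Choose $\psi\neq0$ with $\psi(z_0)=0$, and change $\chi_0$ by an element of $\cS_0(p_*)$ so that $\chi(z_0)=0$. The span of $\psi$ and $\chi$ then violates (5.1) for $Y=0$.

Blow up $X$ at $p_*$. Let $E$ be the exceptional curve and $\tS$ the strict transform of $\Sigma$. Near $E$ we divide $M$ by a real local equation of $E$. The determinant of the new matrix defines $\tS$, and has four zeros on $E$, counted with multiplicity. At a real zero the corank is $2$, by the last paragraph. Nonreal zeros come in conjugate pairs, so their multiplicity, and hence their corank, is at most $2$.

From now on $M$ denotes, at each point $p\in\tS$, the reduced matrix of the smallest size, and $F=\det M$. If this size is $2$, then $F$ vanishes to order at most $4$ at a real point and to order exactly $2$ at a nonreal point.

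Consider the ideal $I$ generated by the four entries of such an $M$. If $I$ contains a germ of order $e$, it needs at most $e+1$ generators. Indeed, the quotient of the local ring by that germ is a free module of rank $e$ over the ring of germs in one variable.

At a real point, $F=\sum m_i^2$, where $m_0,\dots,m_3$ are the real components of the quaternion $M$. Here $I$ needs at most three generators. So there is a relation $\sum m_in_i=0$ with real germs $n_i$ which do not all vanish at $p$. Let $N$ be the quaternion with components $n_i$.

At a nonreal point $I$ needs at most two generators. So the values $N(p)$ of the solutions of $\tr(\adj M\cdot N)=0$ form a space of dimension at least two. With respect to the quadratic form $\det$, this space is orthogonal to all first derivatives of $M$ at $p$, one of which is invertible. A nondegenerate three-dimensional quadratic space contains no isotropic plane. Hence we can choose $N$ with $\det N(p)\ne0$.

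In both cases we normalize $\det N=1$. The result is as follows.

\claim{(E)}{At each point of $\tS$ the matrix $M$ has size $1$ or $2$, and at real points it has size $2$. If the size is $2$, there is a holomorphic matrix germ $N$, quaternionic at real points, such that $\det(M+sN)=F+s^2$ for all $s$.}

\sect{6. Certifying functions}

Keep the assumptions of section 5 and let $\Sigma$ be of finite type. For a holomorphic germ $G$ at $p\in\tS$, let
\[
\omega_G=\Res_{\tS}\frac GF\,da\wedge db \tag{6.1}
\]
be the Poincar\'e residue, considered as a meromorphic form on the normalization. Away from $E$ it equals $G\,db/F_a=-G\,da/F_b$.

We call a meromorphic function $\lambda$ on the compactified normalization {\it certifying} if $\lambda(\infty_\pm)=\pm1$ and, for every $p\in\tS$ and every germ $G$,
\[
\sum_{q\ {\rm over}\ p}\Res_q\lambda\omega_G=c_p\,G(p),\qquad
\begin{cases}c_p\ge0&\mbox{if $p$ is real,}\\ c_p=0&\mbox{otherwise.}\end{cases} \tag{6.2}
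\]

Let us spell this out at a node outside $E$. There $\lambda$ must be finite on both branches, and at a nonreal node its two values must be equal. At a real node we may take $F=(a'-\theta b')(b'-\bar\theta a')$ with $|\theta|<1$, in coordinates centred at the node. If $p_+$ and $p_-$ are the points on the first and second branch, then
\[
c_p=\frac{\lambda(p_+)-\lambda(p_-)}{1-|\theta|^2}. \tag{6.3}
\]
At distant nodes $c_p$ is therefore automatically positive, and (6.2) amounts to finitely many conditions.

Suppose a certifying function exists. Let $U'$ be any smooth potential of corank at least four at $p_*$, and assume that $c'\le c$. Take the function $R$ of (D). At $p_*$ its numerator vanishes to order at least $4$ and its denominator to order exactly $4$. So $R$ has no pole along $E$. Near each point of $\tS$ we thus have $R=G/F$ with $G$ holomorphic, and $G\ge0$ on the real locus. The forms $\omega_G$ fit together into one form $\omega$.

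Surround $\infty_+$ by the boundaries of large similar parallelograms in the $b$--plane which stay at distance at least $\delta$ from $\bar\Gamma$. For $b$ on these contours and $|a|\le\delta$,
\[
R=u\,\frac{a-\alpha'(b)}{a-\alpha(b)},\qquad \omega=u\,(\alpha-\alpha')\,db,
\]
where $\alpha'$ describes the sheet of $\Sigma'$, and $u$ is holomorphic without zeros. By (D) and the maximum principle in $a$, we have $u=O(|b|^{2(c'-c)})$. Together with (4.3) this gives
\[
\omega=o(1/|b|)\,db \tag{6.4}
\]
on the contours, both for $c'<c$ and for $c'=c$. The symmetric estimate holds at $\infty_-$. The residue theorem for $\lambda\omega$ now yields the quadrature formula
\[
\sum_{p\ {\rm real}}c_p\,G(p)=0 . \tag{6.5}
\]

All terms of (6.5) are nonnegative, so $G(p)=0$ at every distant node. As $G\ge0$ on the real locus, $dG(p)=0$ as well. Hence $\omega/db$ is holomorphic for large $|b|$ and vanishes at all the distant points $p_+$. By (6.4) it is bounded, and so it is identically zero. Thus $\alpha'=\alpha$ and $c'=c$. Since every component of a spectral curve contains a sheet, $\Sigma'=\Sigma$. In view of (A), we have proved that

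\claim{(F)}{a torus with $W<8\pi$ whose spectral curve is of finite type and has a certifying function is an absolute minimum on $\cM(T,\xi)$, and every other absolute minimum has the same spectral curve.}

\sect{7. The Clifford torus}

We illustrate the criterion in a case where the conclusion is known (\cite{LY}). Let $\Gamma=\sqrt\pi\,{\bf Z}[i]$, and let $U$ be constant with $c=\pi/2$, so that $W=2\pi^2$. Then $\Sigma$ is the image in $X$ of the conic $ab=-c$.

The four points with $b^4=-c^2$ lie over one real point, with multipliers $(-1,-1)$, and the corresponding solutions induce the Clifford torus. This point plays the role of $p_*$. It takes the form $(\xi,\bar\xi)$ after multiplying $U$ by a character, which only translates $\Sigma$. Put
\[
\lambda=\frac{b^4-c^2}{b^4+c^2}. \tag{7.1}
\]

Two points of the conic differ by $(\kappa,-\bar\kappa)$ when one of them has
\[
b=\frac{\bar\kappa}2\Big(1\pm\sqrt{1-2\pi/|\kappa|^2}\Big).
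\]
For $|\kappa|^2=\pi$ and $2\pi$ these are the points over $p_*$. All other $\kappa\neq0$ give real nodes, with $|b(p_+)|^2>c$ and $\lambda(p_-)=-\overline{\lambda(p_+)}$. Since $\re\lambda>0$ for $|b|^2>c$, the weights (6.3) are positive.

At $p_*$ the four branches form two tangent pairs, which give two real points of $E$. In rotated coordinates centred at $p_*$, the equation of $\Sigma$ is
\[
F_1\cdot\big(a'^2b'^2-c\,(b'-a')^2\big)=0,
\]
where $F_1$ is the similar factor for the other pair. Dividing by $F_1a'b'$, we get a nonnegative equation of $\tS$ near the first of these points. On its two branches, to leading order,
\[
\omega_G=\pm\frac{G\,db'}{2\sqrt c},\qquad \lambda=\pm\frac{\sqrt c}{2b'},
\]
with equal signs. So $c_p=1/2$, and the same holds at the second point. Thus (7.1) is a certifying function.

\sect{8. Deformations of the spectral curve}

Keep the assumptions of section 5, let $\Sigma$ be of finite type, and suppose that it has no certifying function.

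Choose a large number $r_0$. Let $C$ be the compact curve obtained from $\tS$ by separating the branches of the nodes with $r>r_0$ and adding $\infty_\pm$. It lies in a germ $S$ of a smooth complex surface with a real structure. Along the finite part of $C$ we pull back the blown-up surface $X$. At $\infty_+$ and $\infty_-$ we use the charts $(1/b,ab)$ and $(1/a,ab)$. By (4.3), $C$ meets the lines $1/b=0$ and $1/a=0$ transversally at $ab=-c$.

The form $da\wedge db$ has simple poles on these two lines and a simple zero on $E$. So (6.1) identifies the normal sheaf of $C$ with
\[
\cN=\omega_C(\infty_++\infty_--E),
\]
where $\omega_C$ is the dualizing sheaf. A deformation $F+tG+\dots=0$ corresponds to the section $\omega=\omega_G$. It changes the value of $-ab$ at $\infty_+$ with speed
\[
\dot c(\omega)=-\Res_{\infty_+}\omega . \tag{8.1}
\]
On real sections this number is real, by the residue theorem.

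We use Serre duality on $C$ (see \cite{BHPV}, chapter II). Let $I$ be the ideal sheaf of some singular points of $C$. The dual of $H^1(I\cN)$ consists of the meromorphic functions $\lambda$ with $\lambda I\cN\subset\omega_C$. The maximal ideal of a singular point is not principal. So a function which multiplies it into the local ring preserves it, and is regular on the normalization.

It follows that these $\lambda$ vanish at $\infty_\pm$ and belong to the space ${\cal E}$ of functions on the normalization with poles bounded by the divisor cut out by $E$. This divisor has degree four. The space ${\cal E}$ is finite-dimensional and does not depend on $r_0$. For the same reason it contains all certifying functions.

Call $\lambda$ symmetric if $\lambda\circ\rho=-\bar\lambda$. We note that
\[
\begin{array}{c}
\mbox{a symmetric }\lambda\in{\cal E}\mbox{ with }\lambda(\infty_\pm)=0\mbox{ and}\\
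\lambda(p_+)-\lambda(p_-)\ge0\mbox{ at all distant nodes is zero.}
\end{array} \tag{8.2}
\]
Indeed, otherwise $\lambda\sim{\rm const}\cdot b^{-m}$ at $\infty_+$, with $m\ge1$. The difference in (8.2) is $2\re\lambda(p_+)$. It takes both signs, since the values $b(p_+)$ lie at bounded distance from the points of $\bar\Gamma$.

Let $I$ be the ideal sheaf of the nonreal singular points. Elements of $H^1(I\cN)^*$ satisfy $\lambda(p_+)=\lambda(p_-)$ at the distant nodes kept in $C$. These spaces are spanned by their symmetric elements and decrease as $r_0$ grows. By (8.2) they vanish for large $r_0$. Hence $H^1(\cN)=0$, and sections of $\cN$ take arbitrary values at the nonreal singular points.

We claim that for some large $r_0$ there is a real section of $\cN$ with
\[
\dot c<0,\qquad G(p)>0\ \mbox{ at all real points }p\in C. \tag{8.3}
\]
If there is none, separation of convex sets gives numbers $c_\infty,c_p\ge0$, not all zero, such that
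\[
\sum_p c_pG(p)-2c_\infty\dot c=0\quad\mbox{on }H^0(\cN).
\]
Let $I'$ be the ideal sheaf of the real points and of $\infty_+$. The left side is a functional on $H^0(\cN/I'\cN)$ which annihilates global sections. So it comes from $H^1(I'\cN)^*$. In other words, it equals the sum of the residues of $\lambda'\omega$ over these points, for a function $\lambda'$ with $\lambda'I'\cN\subset\omega_C$. In particular $\lambda'(\infty_+)=2c_\infty$ and $\lambda'(\infty_-)=0$.

Constants contribute nothing to the left side of (6.2). Hence $\lambda=\lambda'-c_\infty$ satisfies (6.2) at all finite points of $C$, with the weights $c_p$, and $\lambda(\infty_\pm)=\pm c_\infty$. The function $-\overline{\lambda\circ\rho}$ has the same properties, so we may take $\lambda$ symmetric. It is a nonzero element of ${\cal E}$.

Normalize these functions in ${\cal E}$ and let $r_0\to\infty$. A limit $\lambda\ne0$ satisfies (6.2) everywhere on $\tS$, and $\lambda(\infty_+)=-\lambda(\infty_-)\ge0$. By (8.2) this value is positive. So a multiple of $\lambda$ is certifying, contrary to our assumption. This proves (8.3).

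The conditions (8.3) are open, so we can also require $G(p)\ne0$ at the nonreal singular points. Since $H^1(\cN)=0$, the space of compact curves in $S$ (\cite{Dou}) is smooth at $C$, with tangent space $H^0(\cN)$. We take a real arc in it tangent to our section. Thus

\claim{(G)}{there is a holomorphic family of compact curves $C_t\subset S$, real for real $t$, with $C_0=C$ and $\dot c<0$. Its local equations $F+tG_t=0$ satisfy $G_0\ne0$ at all singular points of $C$, and $G_0>0$ at the real ones.}

\sect{9. Deformations of the torus}

It remains to induce tori close to the given one from the curves $C_t$ with $t>0$. We use two-point Baker--Akhiezer functions (\cite{DKN}), with a sheaf in place of the divisor of poles.

Let $C'$ be the curve $C$ before blowing up. Let $\cL$ be the dual of the sheaf of holomorphic families of Floquet solutions on $C'$. On the curve, the complex formed by $M$ and $\adj M$ alternately is exact, and so is its transpose. Hence locally $\cL=\coker M^t$, with the matrices of section 4. We extend $\cL$ over $\infty_+$ by the generator dual to $e^{a\bar z+bz}\psi^+$, and over $\infty_-$ by its image under $j$. Then $j$ acts on $\cL$, covers $\rho$, and satisfies $j^2=-1$.

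For $z\in\C$ let $\cL_z$ be the sheaf of sections of $\cL$ which are $O(e^{bz})$ at $\infty_+$ and $O(e^{a\bar z})$ at $\infty_-$. Evaluation of the two components of a solution at $z$ defines global sections $\psi_1(z),\psi_2(z)$ of $\cL_z$, with
\[
\psi=e^{bz}\big((1,0)+O(1/b)\big)\ \mbox{ at }\infty_+,\qquad
\psi=e^{a\bar z}\big((0,1)+O(1/a)\big)\ \mbox{ at }\infty_-. \tag{9.1}
\]
Let us show that for all $z$
\[
H^0(\cL_z(-\infty_+-\infty_-))=H^1(\cL_z(-\infty_+-\infty_-))=0. \tag{9.2}
\]

The transposed operator gives in the same way a sheaf $\cL'=\coker M$, sheaves $\cL'_z$, and sections $\varphi_i(z)$, with the opposite exponents. The formula
\[
(u,v)=\Res\,u^tM^{-1}v\;da\wedge db
\]
is a perfect pairing of $\cL$ and $\cL'$ into the dualizing sheaf on the finite part of $C'$. At smooth points it equals $u(\psi)v(\varphi)\,db/\langle\varphi,D_a\psi\rangle$, where $\psi,\varphi$ span the two kernels and the bracket is the mean of the product. So it does not depend on the reduction, and it has poles of order exactly two at $\infty_\pm$. By Serre duality, the group $H^1$ in (9.2) is dual to the group $H^0$ for the transposed operator. It suffices to treat $H^0$.

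Let $\sigma$ be an element of this group, and suppose that $\sigma\sim{\rm const}\cdot e^{bz}b^{-m}$ at $\infty_+$, with $m\ge1$ and a nonzero constant. By (9.1), the form $(\sigma,\partial^{m-1}\varphi_1(z))$ has a simple pole at $\infty_+$. At all other points, including $\infty_-$, it is a regular section of the dualizing sheaf. This contradicts the residue theorem. So $\sigma$ vanishes near $\infty_+$, and likewise near $\infty_-$. Every component of $C'$ contains one of these points, so $\sigma=0$. This proves (9.2).

Now transfer $\cL$ to $C$. Near $E$ we take the cokernel of $M^t$ considered as a map ${\cal O}(E)^4\to{\cal O}^4$. Under the blow-down, both ${\cal O}$ and ${\cal O}(E)$ have direct image ${\cal O}$ and no higher direct images. So (9.1) and (9.2) remain valid on $C$, where now $\cL=\coker M^t$ with the matrices of (E).

Put $t=s^2$. We extend $\cL$ to a flat family of sheaves $\cL^s$ on $C_t$. Near a point where $M$ has size two, we take the cokernel of the transpose of
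\[
M_s=M+s\sqrt{G_t}\,N,\qquad \det M_s=F+tG_t, \tag{9.3}
\]
making conjugate choices at conjugate points. At a real point $M_s$ is quaternionic for real $s$, because $G_0>0$. Near $\infty_\pm$ we take the trivial sheaf.

The rest of $C$ is a Stein curve on which $\cL$ is invertible. So $\cL$ has a generator $e$ there, and $je=he$ with $hh^*=-1$, where $h^*=\overline{h\circ\rho}$. Extend $h$ holomorphically to the nearby curves, and multiply it by $(-hh^*)^{-1/2}$ to restore this identity.

The overlaps with the previous neighbourhoods are annuli. The involution $\rho$ interchanges them in pairs, since real points are isolated and so no branch is real. Extend the transition function on one annulus of each pair, and define it on the other by means of $j$. We obtain sheaves $\cL^s$ on which $j$ acts for real $s$.

By the semicontinuity and base change theorems (\cite{BHPV}, chapter I), (9.2) holds for $\cL^s$ when $s$ is small and $z$ lies in a fundamental domain. Multiplication by $e^{a\bar\gamma+b\gamma}$, $\gamma\in\Gamma$, identifies $\cL^s_z$ with $\cL^s_{z+\gamma}$, so it holds for all $z$. There are thus unique sections $\psi^s_1(z),\psi^s_2(z)$ satisfying (9.1), and they depend analytically on $s,x,y$. Uniqueness gives
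\[
\psi^s(z+\gamma)=e^{a\bar\gamma+b\gamma}\psi^s(z),\qquad j\psi_1^s=\psi_2^s\ \mbox{ for real }s .
\]

Define $U_s$ by the expansion $\psi_1^s=e^{a\bar z}(U_s/a+\dots)$ at $\infty_-$. It is periodic, and $U_0=U$. The section $\db\psi_1^s-U_s\psi_2^s$ belongs to the group $H^0$ of (9.2), so it is zero. Applying $j$, we obtain the whole system
\[
\db\psi^s_1=U_s\psi^s_2,\qquad\partial\psi^s_2=-\bar U_s\psi^s_1 . \tag{9.4}
\]
In particular, the ends of $C_t$ lie on the spectral curve of $U_s$. By (4.3) and (8.1), the mean of $|U_s|^2$ equals $c+s^2\dot c+O(s^4)$.

Finally, restrict $\psi^s$ to $E$. The spaces $H^0(\cL^s|_E)$ have dimension four and form a vector bundle over the $s$--disc. Since $a$ and $b$ are constant on $E$, each linear functional on this space turns $\psi^s$ into a Floquet solution of (9.4) with multiplier $p_*$. For $s=0$ the space is the cokernel $\C^4$ of the original matrix $M^t(p_*)=0$, and we get all of $\cS_0(p_*)$.

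So the two solutions in (2.2) extend to solutions for $U_s$ which depend smoothly on $s$. They induce immersions $f_s\in\cM(T,\xi)$ with $f_0=f$ and
\[
W(f_s)=W(f)+4\pi\dot c\,s^2+O(s^4),\qquad\dot c<0 .
\]
Hence $f$ is not a local minimum.

Together with (C), this shows that the spectral curve of every local minimum with $W<8\pi$ is of finite type and has a certifying function. Statements 2), 3) and 4) of the Theorem now follow from (F), and statement 1) is contained in (B). We conclude that

\claim{}{on every class $\cM(T,\xi)$ with infimum below $8\pi$ the Willmore functional attains its minimum, all its local minima below $8\pi$ are absolute, and they all have the same spectral curve.}

\end{document}
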